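\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\U}{U_q(\mathfrak{sl}_2)}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

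\begin{document}

\title[Ordering of energy levels for long spin chains]{Ferromagnetic Ordering of Energy Levels\\ for Long $\SU$ Symmetric Spin Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider open quantum spin chains with arbitrary $\SU$-invariant interactions of finite range. We prove that every sufficiently long chain that is stably ferromagnetic has Ferromagnetic Ordering of Energy Levels: the lowest energy at fixed total spin is a decreasing function of the total spin, over its entire range. On a chain of length $L$, consecutive levels are separated by at least $1-O(L^{-1/4})$ times the spectral gap, and the constant $1$ is optimal. Translation invariance is not assumed, and neither is positivity of matrix elements in any basis. For long translation invariant chains, the cone of ``cascade'' interactions of Nachtergaele, Ng and Starr is thereby replaced by the whole ferromagnetic region, up to its boundary. For spin $1$ we settle the boundary as well. The corresponding statement for $\U$ is false for every $q\ne1$.
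\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The spectrum of an isotropic spin system splits into sectors of fixed total spin, and one of the few things that can be said about it without solving the model is how the bottoms of these sectors are arranged. For bipartite antiferromagnets the answer is the theorem of Lieb and Mattis \cite{LM}. For ferromagnets one expects the lowest energy to decrease as the total spin increases. This property is known as Ferromagnetic Ordering of Energy Levels (FOEL). Its first instance, that the spectral gap is the energy of a single spin wave, is a form of Aldous's conjecture, which was proved for the Heisenberg model on all graphs in \cite{CLR}.

FOEL was established for the spin-$1/2$ XXZ chain by Nachtergaele, Spitzer and Starr \cite{NSS}, and for Heisenberg chains with arbitrary spins by Nachtergaele and Starr \cite{NS05}. The result closest to ours is that of Nachtergaele, Ng and Starr \cite{NNS}. They proved FOEL for all $\U$-invariant chains whose nearest neighbor interactions lie in a simplicial cone, spanned by the negatives of their cascade operators. All of these proofs apply the Perron--Frobenius theorem in the dual canonical basis, and it is shown in \cite{NNS} that no nearest neighbor interaction outside the cascade cone has the signs that this requires. For spin $1$ the cone is a sector of about $18^\circ$ inside a ferromagnetic phase of $135^\circ$. The problem of finding the exact range of translation invariant couplings with FOEL was raised in \cite{NS06}. Related work in other directions includes the ordering of any fixed number of levels for the Heisenberg model on large boxes \cite{NSS15}, counterexamples on rings \cite{SST}, and an ordering of the Temperley--Lieb sectors of the singlet projection chain \cite{FN}.

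In this work we show that long $\SU$-invariant chains need no sign condition. If the fully polarized state is a ground state, and remains one when a small antiferromagnetic nearest neighbor term is added, then all levels are ordered. The spins and the interactions may vary from site to site, and the interactions may be frustrated, involve several spins, or break time reversal. For translation invariant chains this determines the range asked for in \cite{NS06}, in the limit of large length and up to its boundary. We also find the smallest spacing between consecutive levels to leading order. As far as we know, this is new even for the spin-$1/2$ Heisenberg chain.

The proof is variational. To the lowest state of a given total spin we apply a family of vector operators, each of which removes a spin wave relative to the \emph{local} direction of magnetization. A sum rule shows that on average they lower the energy by at least the spectral gap. Several ingredients are borrowed. Estimating the energy of such trial states by double commutators goes back to Feynman \cite{Feynman}; see also \cite{KT}. The two-site operators from which ours are built resemble the jump operators used for dissipative state preparation \cite{Diehl}. The comparison of distant spins along a path is standard for the Heisenberg ferromagnet; see, e.g., \cite{CGS}. Our a priori upper bound uses a slowly twisted state, as suggested by the work of Sutherland \cite{Sutherland} and of Dhar and Shastry \cite{DS}.

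Our theorem does not contain that of \cite{NNS}, which also covers short chains, couplings of arbitrarily different sizes, and $q\neq1$. In the range of interactions that we treat, the restrictions to long chains and to $q=1$ are both necessary. We do not settle whether a chain of arbitrary length has FOEL as soon as each of its two-site terms does.

The main result and its consequences are stated in Section \ref{sec:statement}. Section \ref{sec:prob} applies it to the urn models of \cite{NNS}. Section \ref{sec:local} collects the estimates for states of low energy, and Section \ref{sec:trial} constructs the trial operators and computes their energy and norm. In Section \ref{sec:sufficient} we prove the main result and discuss its limits.

\section{Statement of Results}\label{sec:statement}

Consider a chain with sites $1,\dots,L$, and a spin $\bS_x=(S^1_x,S^2_x,S^3_x)$ of magnitude $s_x\in\{\frac12,1,\frac32,\dots\}$ at site $x$. Let $\Omega$ be the unit vector with all spins up. For $X\subseteq[1,L]$ we write
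$$
s_X=\sum_{x\in X}s_x,\qquad \bS_X=\sum_{x\in X}\bS_x,\qquad N=2s_{[1,L]} .
$$
Let $Q_X$ be the projection onto the subspace on which $\bS_X$ has its maximal spin $s_X$, and put $P_x=1-Q_{\{x,x+1\}}$. We study Hamiltonians
\begin{equation}\label{eq:H}
H=\sum_{z=1}^L h_z ,
\end{equation}
where $h_z$ is self-adjoint, commutes with $\SU$, and acts on the sites $W_z=[z,z+R]\cap[1,L]$. On the range of $Q_{W_z}$ the operator $h_z$ is a scalar, which we subtract. Thus $h_zQ_{W_z}=0$ and $H\Omega=0$. The individual terms $h_z$ need not be non-negative.

Let $\E_k$ be the lowest energy among states of total spin $N/2-k$, with $\E_k=+\infty$ if there are none. So $\E_0=0$, and $\E_1$ is the lowest energy of a spin wave. FOEL is the statement that $\E_0\le\E_1\le\E_2\le\cdots$. We call it strict if all the inequalities between finite levels are strict. Our main result is the following.

\begin{thm}\label{thm:main}
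Let $H$ be as in \eqref{eq:H}, and suppose that for some $\bar s$, $\Lambda$ and $\gamma>0$,
\begin{equation}\label{eq:hyp}
\max_x s_x\le\bar s,\qquad \max_z\|h_z\|\le\Lambda,\qquad H\ge\gamma\sum_{x=1}^{L-1}P_x .
\end{equation}
There are constants $L_0$ and $C$, depending only on $\bar s$, $R$ and $\Lambda/\gamma$, such that if $L\ge L_0$, then
\begin{equation}\label{eq:main}
\E_k-\E_{k-1}\ \ge\ \big(1-CL^{-1/4}\big)\,\E_1\ >\ 0\qquad\text{for all }1\le k\le N/2 .
\end{equation}
In particular $H$ has strict FOEL.
\end{thm}

For $k=1$ the left side of \eqref{eq:main} is $\E_1$. So the smallest spacing is $(1+O(L^{-1/4}))\E_1$, and the bound is optimal to leading order.

Theorem \ref{thm:main} applies, for example, to the frustrated spin-$1/2$ chain
$$
H=\sum_x(1-\tau_{x,x+1})-J\sum_x(1-\tau_{x,x+2}),\qquad 0\le J<\tfrac14,
$$
where $\tau_{x,y}$ exchanges two spins. Indeed, $1-\tau_{1,3}\le2(1-\tau_{1,2})+2(1-\tau_{2,3})$. A ring can be folded into a chain with $R=2$, but it then fails the last condition in \eqref{eq:hyp} for any fixed $\gamma$ and large $L$. This is consistent with the violations of FOEL found in \cite{SST}.

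\subsection{Nearest neighbor interactions}
Let $\Pi_x^{(j)}$ be the projection onto spin $s_x+s_{x+1}-j$ of the pair $\{x,x+1\}$. The general nearest neighbor Hamiltonian is, up to a constant,
\begin{equation}\label{eq:nn}
H=\sum_{x=1}^{L-1}\sum_{j\ge1}e_x(j)\,\Pi_x^{(j)} .
\end{equation}
For two sites, FOEL means that $0\le e_1(1)\le e_1(2)\le\cdots$. The cascade cone of \cite{NNS} is contained in this set, and is strictly smaller when both spins are at least $1$. Since $P_x=\sum_{j\ge1}\Pi_x^{(j)}$, Theorem \ref{thm:main} shows that in a long chain the order of the numbers $e_x(j)$ is irrelevant.

\begin{cor}\label{cor:nn}
If $s_x\le\bar s$ and $0<\gamma\le e_x(j)\le\Lambda$ for all $x$ and all $j\ge1$, then \eqref{eq:nn} has strict FOEL for $L\ge L_0(\bar s,\Lambda/\gamma)$.
\end{cor}

\subsection{Translation invariant chains}
Fix a spin $s$ and a range $R$. The self-adjoint invariant operators $h$ on $R+1$ spins that annihilate $\Omega$ form a finite-dimensional real vector space. Let $H_L$ be the sum of the translates of $h$ that fit into $[1,L]$, and define
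$$
\mathcal F=\{h: H_L\ge0\text{ for all large }L\},\qquad
\mathcal O=\{h: H_L\text{ has FOEL for all large }L\}.
$$
The convex cone $\mathcal F$ is the ferromagnetic region, in which $\Omega$ is a ground state.

\begin{thm}\label{thm:region}
We have $\operatorname{int}\mathcal F\subseteq\mathcal O\subseteq\mathcal F$. For $h\in\operatorname{int}\mathcal F$, the bound \eqref{eq:main} holds for all large $L$.
\end{thm}

On the boundary of $\mathcal F$ both behaviors occur, as the case of spin $1$ shows.

\begin{thm}\label{thm:spin1}
Let $(J_1,J_2)\neq(0,0)$. The spin-$1$ chain
$$
H_L=\sum_{x=1}^{L-1}\Big(J_1\,\bS_x\cdot\bS_{x+1}+J_2\,(\bS_x\cdot\bS_{x+1})^2\Big)
$$
has FOEL for all large $L$ if and only if $J_1\le0$ and $J_2>J_1$.
\end{thm}

For comparison, the cascade cone is $J_1/3\le J_2\le0$, and two spins have FOEL if and only if $J_1\le0$ and $J_2\ge J_1/3$. In the sector $J_1<J_2<J_1/3$, FOEL therefore fails for $L=2$ and holds for large $L$. So the condition $L\ge L_0$ in Theorem \ref{thm:main} cannot be dropped.

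\subsection{Chains of every length}
Because $L_0$ is uniform in the interactions, we also obtain new Hamiltonians that have FOEL at all lengths.

\begin{cor}\label{cor:all}
Given $\bar s$, $R$ and $\Lambda$, there is $\delta>0$ with the following property. If $s_x\le\bar s$, $1\le J_x\le\Lambda$, and the $h_z'$ are self-adjoint invariant operators on $W_z$ with $\|h'_z\|\le\delta$, then
$$
H=-\sum_xJ_x\,\bS_x\cdot\bS_{x+1}+\sum_zh_z'
$$
has strict FOEL for every $L$.
\end{cor}

This includes the spin-$1$ chains with $J_1=-1$ and small $J_2>0$, which lie outside the cascade cone.

\section{Probabilistic interpretation}\label{sec:prob}

The following model is considered in \cite[Section 3]{NNS}. There are $L$ urns in a row, each containing $n$ balls that are red or white. At rate $\lambda_x$, a number $r\in\{0,\dots,n\}$ is drawn from a distribution $\nu_x$, and urns $x$ and $x+1$ trade $r$ balls, chosen uniformly from each. Let $\gamma_k$ be the spectral gap when there are $k$ red balls in total. It is conjectured in \cite{NNS} that $\gamma_k$ is the same for all $1\le k\le nL-1$, and this is verified there for mixtures of certain hypergeometric distributions.

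In this generality the conjecture is false. Take $L=n=2$, $\lambda_1=1$, $\nu_1(1)=p$ and $\nu_1(2)=1-p$. With two red balls, the nonzero eigenvalues of minus the generator are $2-p$ and $3p/2$, while $\gamma_1=2-p$. Hence $\gamma_2<\gamma_1$ for $0<p<4/5$. For long chains the conjecture is true, whatever the shape of the distributions.

\begin{cor}
Let $n\ge2$, and suppose that $\lambda_x\le\Lambda$ and $\lambda_x\nu_x(\{1,\dots,n-1\})\ge\gamma>0$ for all $x$. If $L\ge L_0(n,\Lambda/\gamma)$, then $\gamma_k=\gamma_1$ for $1\le k\le nL-1$.
\end{cor}

\begin{proof}
Identify functions of the colors of the $nL$ balls with vectors in $(\C^2)^{\otimes nL}$. The functions that are symmetric within each urn form a chain with $s_x=n/2$. On this chain, minus the generator is $H=\sum_{x,r}\lambda_x\nu_x(r)(1-M_{x,r})$, where $M_{x,r}$ is the average of the permutations that trade $r$ balls between urns $x$ and $x+1$.

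A vector fixed by $M_{x,r}$ is fixed by each of these permutations. If $1\le r\le n-1$, then together with the permutations within the two urns they generate all permutations of the $2n$ balls. So $1-M_{x,r}\ge c(n)P_x$ with $c(n)>0$, and Theorem \ref{thm:main} applies. Finally, $\gamma_k$ is the minimum of $\E_j$ over $1\le j\le\min(k,nL-k)$.
\end{proof}

\section{Estimates for States of Low Energy}\label{sec:local}

From now on we assume \eqref{eq:hyp} and rescale so that $\gamma=1$. The letters $C$ and $c$ denote positive constants that depend only on $\bar s$, $R$ and $\Lambda$, and $L$ is assumed large in terms of these parameters. We sometimes realize the spin at $x$ as the symmetric subspace of $2s_x$ spins $1/2$, which we call \emph{strands}. Then $Q_X$ is the average over all permutations of the strands at the sites of $X$.

A \emph{vector operator} is a triple $\bX=(X^1,X^2,X^3)$ that transforms like $\bS_x$ under rotations. We write $\bX\cdot\bY=\sum_\mu X^\mu Y^\mu$ and $[\bX,\bY]=\bX\cdot\bY-\bY\cdot\bX$. Both are invariant operators. For a vector $\psi$, the symbol $\bX\psi$ denotes a triple of vectors, and inner products of triples are summed over the three components. The rotations of the all-up state on $X$ span the subspace of maximal spin. Consequently:
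\begin{equation}\label{eq:rule}
\begin{gathered}
\text{if an invariant or vector operator supported in $X$ annihilates $\Omega$,}\\
\text{then it annihilates the range of $Q_X$.}
\end{gathered}
\end{equation}

\subsection{Local deviations from the ferromagnetic state}
For a unit vector $\psi$ we use the notation
$$
\ev O=\ev{\psi,O\psi},\qquad \ev O_0=\ev{\Omega,O\Omega},\qquad \ev O_c=\ev O-\ev O_0,
$$
and we put $d(X)=\|(1-Q_X)\psi\|$ and $d_x=\|P_x\psi\|$.

\begin{lemma}\label{lem:local}
Let $W\subseteq X\subseteq[1,L]$.
\begin{enumerate}
\item[(a)] $d(X)\le8s_X\sum_{\min X\le x<\max X}d_x$.
\item[(b)] If $O$ is invariant and supported in $X$, then $|\ev O_c|\le2\|O\|\,d(X)^2$.
\item[(c)] If $Q_WOQ_W=0$ and $OQ_X=Q_XO=0$, then $\ev O_0=0$ and $|\ev O|\le2\|O\|\,d(W)\,d(X)$. When $O$ is invariant and supported in $X$, the first hypothesis implies the second.
\end{enumerate}
\end{lemma}

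\begin{proof}
(a) A transposition $\tau$ of a strand at $x$ with a strand at $x+1$ satisfies $\|(1-\tau)\psi\|\le2d_x$. A transposition of strands at sites $a<b$ is a product of such transpositions in which each bond between $a$ and $b$ occurs at most twice. Every permutation of the strands in $X$ is a product of fewer than $2s_X$ transpositions. Now use $\|(1-\pi\sigma)\psi\|\le\|(1-\pi)\psi\|+\|(1-\sigma)\psi\|$ and average over permutations.

(b) The operator $O'=O-\ev O_0$ and its adjoint annihilate $\Omega$. So $O'=(1-Q_X)O'(1-Q_X)$ by \eqref{eq:rule}.

(c) Since $Q_X\le Q_W$, we have
$$
O=(1-Q_W)\,O\,(1-Q_X)+(1-Q_X)\,Q_WO\,(1-Q_W),
$$
which gives the bound. If $O$ is invariant and supported in $X$, then $Q_WOQ_W=0$ gives $\ev O_0=0$, and we argue as in (b).
\end{proof}

Since $\ev{h_z}\le\Lambda\,d(W_z)^2$ for every $\psi$, part (a) implies that
\begin{equation}\label{eq:upper}
H\le C\sum_xP_x .
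\end{equation}

\subsection{An upper bound for the energy levels}

\begin{prop}\label{prop:upper}
For $1\le k\le N/2$ we have $\E_k\le Ck/L^2$.
\end{prop}

\begin{proof}
Number the strands $1,\dots,N$ from left to right, and let $x_a$ be the site of strand $a$. Put strand $a$ in the state $(|{\uparrow}\rangle+e^{2\pi ix_a/L}|{\downarrow}\rangle)/\sqrt2$. For a set $I$ of strands, let $\Phi_I$ be the product of these states. Let $\Psi_{I,k}$ be the projection of $\Phi_I$ onto the highest weight vectors of spin $|I|/2-k$, and let $Z_k(I)=\|\Psi_{I,k}\|^2$. Thus $Z_0(I)=2^{-|I|}$.

Let $\sigma_{ab}$ be the singlet projection of two strands. It commutes with the total spin, so
$$
2\|\sigma_{ab}\Psi_{I,k}\|^2=\omega_{ab}\,Z_{k-1}(I\setminus\{a,b\}),\qquad\text{where}\quad
\omega_{ab}=2\|\sigma_{ab}\Phi_{\{a,b\}}\|^2=\sin^2\frac{\pi(x_a-x_b)}L .
$$
On states of spin $|I|/2-k$, the operator $2\sum_{a<b}\sigma_{ab}$ equals $k(|I|+1-k)$. Therefore
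$$
k(|I|+1-k)\,Z_k(I)=\sum_{a<b}\omega_{ab}\,Z_{k-1}(I\setminus\{a,b\}).
$$
Let $m_k(I)=\sum_M\prod_{\{a,b\}\in M}\omega_{ab}$, where $M$ runs over the matchings in $I$ with $k$ pairs. It satisfies the same recursion without the factor $|I|+1-k$. By induction, $Z_k(I)=c_{|I|,k}\,m_k(I)$, with $c_{n,0}=2^{-n}$ and $c_{n,k}=c_{n-2,k-1}/(n+1-k)$.

Now let $I$ consist of all strands. Matching $a$ with $a+\lfloor N/2\rfloor$ for $a\le k$ shows that $m_k(I)>0$. The unit vector $\psi=\Psi_{I,k}/\|\Psi_{I,k}\|$ is symmetric in the strands at each site, so it is a state of the chain with spin $N/2-k$. The identities above give
\begin{equation}\label{eq:matching}
2\ev{\sigma_{ab}}=(N+1-k)\,\mathbb P\big(\{a,b\}\in M\big),
\end{equation}
where $M$ is a random matching with $k$ pairs, chosen with probability proportional to its weight.

We bound this probability by a switching argument. Let $a$ and $b$ lie at adjacent sites, so that $\omega_{ab}\le\pi^2/L^2$. Call two strands \emph{far} if their sites are at distance at least $L/(200\bar s)$ modulo $L$. Far pairs have $\omega\ge c$, and each strand is far from all but at most $N/32$ strands. Let $M$ contain $\{a,b\}$.

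If $k\ge N/4$, then $M$ has at least $N/8$ pairs $\{a',b'\}$, with $a'<b'$, whose members are both far from $a$ and from $b$. Replace $\{a,b\},\{a',b'\}$ by $\{a,a'\},\{b,b'\}$. The new weight is at least $c/\omega_{ab}$ times the old one, and the new matching determines $M$ and $\{a',b'\}$.

If $k<N/4$, there are at least $N^2/10$ far pairs of unmatched strands. Replace $\{a,b\}$ by one of them. Again the new weight is at least $c/\omega_{ab}$ times the old one, and each matching is produced at most $k$ times.

In both cases $\mathbb P(\{a,b\}\in M)\le C\omega_{ab}k/N^2$. By \eqref{eq:matching}, $\ev{\sigma_{ab}}\le Ck/L^3$. On the chain, $P_x$ is bounded by the sum of $\sigma_{ab}$ over strands $a$ at $x$ and $b$ at $x+1$. The claim now follows from \eqref{eq:upper}.
\end{proof}

\section{The Trial Operators}\label{sec:trial}

\subsection{A localized basis of spin waves}
For functions on $[1,L]$ we write
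$$
(f,g)=\sum_x2s_x\overline{f(x)}g(x),\qquad \|f\|^2=(f,f),\qquad \|f\|_1=\sum_x|f(x)|,
$$
and $\nabla f(x)=f(x+1)-f(x)$. We say that $f$ has \emph{mean zero} if $(1,f)=0$. Put $\bS(f)=\sum_xf(x)\bS_x$, and define $S^\pm(f)$ and $S^3(f)$ in the same way. The map $f\mapsto S^-(f)\Omega$ is an isometry. With $\be_3=(0,0,1)$ and $\be_+=(1,i,0)$, we have
\begin{equation}\label{eq:omega}
\bS_x\Omega=s_x\be_3\,\Omega+\tfrac12\be_+S_x^-\Omega,\qquad
\be_3\times\be_+=-i\be_+,\qquad \be_+\times\be_+=0 .
\end{equation}

Define self-adjoint operators $t_z$ on functions by
$$
h_z\,S^-(\bar f)\Omega=S^-(\overline{t_zf})\Omega ,
$$
and let $t=\sum_zt_z$. The function $t_zf$ is supported in $W_z$, has mean zero, and vanishes if $f$ is constant on $W_z$. The lowest eigenvalue of $t$ on the functions of mean zero is $\E_1$.

For $1\le x<L$, let $\theta_x$ be the function of mean zero that differs from the indicator of $[x+1,L]$ by a constant. Let $T_{xx'}=(\theta_x,t\theta_{x'})$. This Hermitian matrix has bounded entries, which vanish for $|x-x'|\ge R$. By \eqref{eq:hyp},
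$$
\sum_{x,x'}\overline{\nabla f(x)}\,T_{xx'}\nabla f(x')=(f,tf)\ge\sum_x\frac{2s_xs_{x+1}}{s_x+s_{x+1}}|\nabla f(x)|^2 .
$$
Hence $\frac12\le T\le C_1$ for a constant $C_1$, and in particular $\E_1>0$. Expand $T^{-1/2}$ in powers of $1-T/C_1$. The $n$th term is exponentially small in $n$ and has no entries with $|x-x'|>nR$. So the entries of $T^{-1/2}$ decay exponentially away from the diagonal; compare \cite{DMS}.

For $1\le\alpha<L$, let $f_\alpha$ be the function $\sum_x(T^{-1/2})_{x\alpha}\theta_x$, multiplied by a phase that makes $f_\alpha(L)-f_\alpha(1)$ real. Write $f_\alpha=u_\alpha+iv_\alpha$ with $u_\alpha$ and $v_\alpha$ real. Both have mean zero, and
\begin{equation}\label{eq:f}
|\nabla f_\alpha(x)|\le Ce^{-c|x-\alpha|},\qquad |f_\alpha(x)|\le C,\qquad \|v_\alpha\|_1\le C .
\end{equation}
For the last bound, note that $v_\alpha(1)=v_\alpha(L)$. So $|v_\alpha(x)-v_\alpha(1)|\le Ce^{-c|x-\alpha|}$, and then $|v_\alpha(1)|\le C/L$ because the mean is zero.

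The $f_\alpha$ are an orthonormal basis of the functions of mean zero for the inner product $(f,tg)$. Thus, for $g$ of mean zero,
\begin{equation}\label{eq:complete}
\sum_\alpha(f_\alpha,tg)f_\alpha=g,\qquad \sum_\alpha|(f_\alpha,g)|^2=(g,t^{-1}g)\le\|g\|^2/\E_1 .
\end{equation}

\subsection{Definition of the operators}
Let $\ell=\lfloor L^{3/4}\rfloor$. Let $\rho_\alpha(y)$ be the multiple of $\max(\ell-|y-\alpha|,0)$ for which $\sum_ys_y\rho_\alpha(y)=1$. Then
$$
0\le\rho_\alpha\le C/\ell,\qquad |\nabla\rho_\alpha|\le C/\ell^2 .
$$
The operator $\bS(\rho_\alpha)$ measures the direction of the magnetization near $\alpha$. Define
$$
\bB_\alpha(f)=\sum_{y\ne a}\rho_\alpha(y)f(a)\,\bS_y\times\bS_a .
$$
Its components are self-adjoint when $f$ is real. Our trial operators are
\begin{equation}\label{eq:G}
\bG_\alpha=\bA_\alpha-i\bB_\alpha,\qquad\text{where}\quad \bA_\alpha=\bS(f_\alpha),\quad \bB_\alpha=\bB_\alpha(f_\alpha).
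\end{equation}
By \eqref{eq:omega}, $(\bS_y\times\bS_a)\Omega=-i(s_y\bS_a-s_a\bS_y)\Omega$ for $y\ne a$. It follows that
\begin{equation}\label{eq:kill}
\bB_\alpha(f)\Omega=-i\,\bS(f)\Omega\quad\text{for $f$ of mean zero},\qquad\text{and so}\quad\bG_\alpha\Omega=0 .
\end{equation}

For the rest of this section we fix $1\le k\le N/2$ and a unit highest weight vector $\psi$ of spin $N/2-k$ with $H\psi=E\psi$, where $E=\E_k$. We put
$$
\kappa=\sqrt{LE},\qquad V=\frac{k(N+1-k)}N,\qquad \D(\bX,\bY)=\ev{\bX\psi,(H-E)\bY\psi}=\ev{\bX^*\cdot[H,\bY]} .
$$
By \eqref{eq:hyp} and Proposition \ref{prop:upper},
\begin{equation}\label{eq:basic}
\sum_xd_x^2\le E,\qquad \sum_xd_x\le\kappa,\qquad \kappa^2\le Ck/L,\qquad V\ge k/2 .
\end{equation}
The eigenvalue of the Casimir operator gives
\begin{equation}\label{eq:casimir}
\ev{\bS_{[1,L]}\cdot\bS_{[1,L]}}_c=-NV .
\end{equation}

We say that an operator has \emph{weight at most $w$} if it is a sum of invariant operators, or of vector operators, each supported on at most $R+5$ sites, whose norms add up to at most $w$. For a set $X$ of at most $R+5$ sites, Lemma \ref{lem:local}(a) gives $d(X)\le C\kappa$. So by part (b), an invariant operator of weight at most $w$ satisfies
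\begin{equation}\label{eq:weight}
|\ev O_c|\le Cw\kappa^2 .
\end{equation}

To record the error terms, define for each $\alpha$ and $z$
$$
\eps=e^{-c|z-\alpha|},\qquad
\eta=\begin{cases}L/\ell^2&\text{if }|z-\alpha|\le\ell+R,\\0&\text{otherwise,}\end{cases}\qquad
\xi=\sum_{x:\,|x-z|\le\ell+R+|z-\alpha|}d_x ,
$$
with $c$ as in \eqref{eq:f}. On $W_z$ the oscillation of $f_\alpha$ is at most $C\eps$, and that of $\rho_\alpha$ is at most $C\eta/L$. If $X\subseteq W_z\cup\supp\rho_\alpha$ has at most $R+5$ sites, then $d(X)\le C\xi$. Let
$$
r_{\alpha z}=L\eps\,d(W_z)\,\xi+\eps\xi^2+\frac L\ell(\eta+\eps)\,d(W_z)\,\kappa+\eta(\eta+\eps)\kappa^2 .
$$

\begin{lemma}\label{lem:sum}
$\sum_{\alpha,z}r_{\alpha z}\le CL^{-1/4}k$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:local}(a), $\sum_zd(W_z)^2\le CE$ and $\sum_zd(W_z)\le C\kappa$. Consider the pairs $(\alpha,z)$ with $|z-\alpha|=n$. For these, $\xi^2\le C(\ell+n)E$. The inequality $2\,d(W_z)d_x\le d(W_z)^2+d_x^2$ also shows that the sum of $d(W_z)\xi$ over these pairs is at most $C(\ell+n)E$. So the first two terms of $r_{\alpha z}$ contribute at most $CL\ell E=C\ell\kappa^2$.

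Since $\sum_\alpha(\eta+\eps)\le CL/\ell$, the third term contributes at most $C(L/\ell)^2\kappa^2$, and the fourth at most $C(L/\ell)^3\kappa^2$. The total is at most $CL^{3/4}\kappa^2$. Now use \eqref{eq:basic}.
\end{proof}

\subsection{The energy of the trial states}

\begin{prop}\label{prop:energy}
$\displaystyle\Big|\sum_\alpha\D(\bG_\alpha,\bG_\alpha)+2V\Big|\le CL^{-1/4}k$.
\end{prop}

Since $\D$ is a Hermitian form,
$$
\D(\bG_\alpha,\bG_\alpha)=2\re\D(\bG_\alpha,\bA_\alpha)+\D(\bB_\alpha,\bB_\alpha)-\D(\bA_\alpha,\bA_\alpha).
$$
So Proposition \ref{prop:energy} follows from Lemma \ref{lem:sum} and the next two lemmas. In their proofs we omit the index $\alpha$ when it is fixed. When $z$ is fixed we write $W=W_z$ and $h=h_z$.

\begin{lemma}\label{lem:diag}
$|\D(\bB_\alpha,\bB_\alpha)-\D(\bA_\alpha,\bA_\alpha)|\le C\sum_zr_{\alpha z}$.
\end{lemma}

\begin{proof}
Let $\bX_w$ stand either for $\bS(w)$ or for $\bB_\alpha(w)$. Since $\bX_u$ and $\bX_v$ are self-adjoint and $\psi$ is an eigenvector,
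$$
\D(\bX_f,\bX_f)=\re\sum_z\ev{O_z},\qquad
O_z=\tfrac12\big[\bX_u,[h_z,\bX_u]\big]+\bX_v\cdot[h_z,\bX_v-2i\bX_u].
$$
The same identity for the eigenvector $\Omega$ gives $\re\sum_z\ev{O_z}_0=\ev{\bX_f\Omega,H\bX_f\Omega}$. By \eqref{eq:kill}, this number is the same for the two choices of $\bX$. It therefore suffices to show that $|\ev{O_z}_c|\le Cr_{\alpha z}$.

Fix $z$, and let $w$ be $u$ or $v$. Let $\tilde w$ and $\tilde\rho$ agree with $w$ and $\rho$ outside $W$, and equal $w(z)$ and $\rho(z)$ on $W$. Define $\bX_w^0$ in the same way as $\bX_w$, but with $\tilde w$ and $\tilde\rho$. The cross products within $W$ cancel in pairs, so $\bX^0_w$ involves the spins in $W$ only through $\bS_W$. It is thus a sum of terms that commute with $h$ and with $Q_W$. The weight of $\bX_v^0$ is at most $C$, by \eqref{eq:f}. In $\bX_u^0$, the terms that involve any one site have total weight at most $CL/\ell$.

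Put $\bX'_w=\bX_w-\bX^0_w$, so that $[h,\bX_w]=[h,\bX'_w]$. From
$$
\rho(y)w(a)-\tilde\rho(y)\tilde w(a)=(\rho-\tilde\rho)(y)\,\tilde w(a)+\rho(y)\,(w-\tilde w)(a)
$$
we obtain $\bX'_w=\bX^1_w+\bX^2_w$. Here $\bX_w^1$ has weight at most $C\eta$, while $\bX^2_w$ has weight at most $C\eps$ and is supported in $W\cup\supp\rho$. In the case $\bX_w=\bS(w)$, this holds with $\bX^1_w=0$.

Substituting into $O_z$ gives two kinds of terms. The first kind consists of multiples of
$$
\big[\bX^0_u,[h,\bX'_u]\big]=\big[h,[\bX_u^0,\bX'_u]\big]\qquad\text{and}\qquad\bX_v^0\cdot[h,\bX'_w].
$$
These have weight at most $C(L/\ell)(\eta+\eps)$. Since $hQ_W=0$, each of their summands $O$ satisfies $Q_WOQ_W=0$. By Lemma \ref{lem:local}(c) they contribute at most $C(L/\ell)(\eta+\eps)\,d(W)\kappa$.

The terms of the second kind are bilinear in the operators $\bX'$. Those with a factor $\bX^1$ contribute at most $C\eta(\eta+\eps)\kappa^2$, by \eqref{eq:weight}. Those with two factors $\bX^2$ contribute at most $C\eps^2\xi^2$, by Lemma \ref{lem:local}(b).
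\end{proof}

\begin{lemma}\label{lem:cross}
$\displaystyle\Big|\sum_\alpha2\re\D(\bG_\alpha,\bA_\alpha)+2V\Big|\le C\sum_{\alpha,z}r_{\alpha z}+C\kappa^2$.
\end{lemma}

\begin{proof}
Define the vector operators
$$
\bg_x=\frac{\bS_{x+1}}{s_{x+1}}-\frac{\bS_x}{s_x},\qquad \bb_x=Q_{\{x,x+1\}}\,\bg_x .
$$
By \eqref{eq:omega}, $\bb_x\Omega=0$ and $\bb_x^*\Omega=\bg_x\Omega$. By \eqref{eq:rule}, $\bb_x=Q_{\{x,x+1\}}\bg_xP_x$, and hence
\begin{equation}\label{eq:bb}
\bb_x+\bb_x^*=\bg_x-P_x\bg_xP_x .
\end{equation}
If $g$ has mean zero, summation by parts gives $\bS(g)=\frac12\sum_x(\theta_x,g)\bg_x$. We put $\bb(g)=\frac12\sum_x(\theta_x,g)\bb_x$, so that
\begin{equation}\label{eq:bg}
\bb(g)\Omega=0,\qquad \bb(g)^*\Omega=\bS(\bar g)\Omega .
\end{equation}

\emph{Step 1: a single interaction term.} Fix $\alpha$ and $z$, and let $\bY=[h,\bS(f)]$ and $g=t_zf$. The operators $\bY$ and $\bb(g)$ are supported in $W$ and have norm at most $C\eps$. They satisfy $Q_W\bY Q_W=0$ and $\bb(g)Q_W=0$. We claim that
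\begin{equation}\label{eq:claim}
\big|\ev{\bG^*\cdot\bY+2\,\bS(\bar f)\cdot\bb(g)}\big|\le Cr_{\alpha z}.
\end{equation}
The operator in \eqref{eq:claim} has expectation zero in $\Omega$, by \eqref{eq:kill} and \eqref{eq:bg}. So we may replace $\ev{\,\cdot\,}$ by $\ev{\,\cdot\,}_c$. The operator equals $\sum_{y,a}\rho(y)\overline{f(a)}\,O_{ya}$, where
$$
O_{ya}=s_y\,\bS_a\cdot\big(\bY+2\bb(g)\big)+i\,(\bS_y\times\bS_a)\cdot\bY ,
$$
and the last term is omitted if $y=a$. We distinguish three cases.

(i) Let $y\notin W$ and $a\notin W\cup\{y\}$. Then $O_{ya}=\bS_a\cdot\bZ$ with
$$
\bZ=s_y\bY-i\,\bS_y\times\bY+2s_y\bb(g).
$$
By \eqref{eq:omega} and the definition of $t_z$,
$$
\bY\Omega=\tfrac12\be_+\,hS^-(f)\Omega,\qquad \bY^*\Omega=-h\,\bS(\bar f)\Omega=-\bS(\bar g)\Omega .
$$
Both are of the form $\be_+\Phi$, where the spin at $y$ is up in $\Phi$. On such a triple, $\bS_y\times{}$ acts as multiplication by $-is_y$, again by \eqref{eq:omega}. Together with \eqref{eq:bg}, this gives
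$$
\bZ\Omega=0,\qquad \bZ^*\Omega=2s_y\bY^*\Omega+2s_y\bS(\bar g)\Omega=0 .
$$
By \eqref{eq:rule}, $\bZ Q_X=Q_X\bZ=0$ for $X=W\cup\{y\}$. Also $Q_W\bZ Q_W=0$, and $\bS_a$ commutes with $Q_W$ and $Q_X$. For $y\in\supp\rho$, Lemma \ref{lem:local}(c) therefore gives $|\ev{O_{ya}}_c|\le C\eps\,d(W)\,\xi$. The sum over $y$ and $a$ contributes at most $CL\eps\,d(W)\,\xi$.

(ii) Let $a\in W\cup\{y\}$, with $y$ arbitrary. For each $y$ there are at most $R+2$ such $a$. By Lemma \ref{lem:local}(b), these terms contribute at most $C\eps\xi^2$.

(iii) Let $y\in W$ and $a\notin W$. Replacing $\rho(y)$ by $\rho(z)$ changes the sum by at most $C\eta\eps\kappa^2$, by \eqref{eq:weight}. The operator $O=\sum_{y\in W}O_{ya}$ satisfies $Q_WOQ_W=0$, because $\bS_W$ commutes with $Q_W$. By Lemma \ref{lem:local}(c) and the bound $\rho(z)\le C/\ell$, what remains is at most $C(L/\ell)\eps\,d(W)\,\kappa$. This proves \eqref{eq:claim}.

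\emph{Step 2: the sum rule.} We sum \eqref{eq:claim} over $z$ and $\alpha$. By \eqref{eq:complete}, $\sum_\alpha(\theta_x,tf_\alpha)\bar f_\alpha=\theta_x$. Hence
$$
\Big|\sum_\alpha\D(\bG_\alpha,\bA_\alpha)+\sum_x\ev{\bS(\theta_x)\cdot\bb_x}\Big|\le C\sum_{\alpha,z}r_{\alpha z}.
$$
Since $\bb_x\Omega=0$, we have $2\re\ev{\bS(\theta_x)\cdot\bb_x}=\ev{\bS(\theta_x)\cdot\bb_x+\bb_x^*\cdot\bS(\theta_x)}_c$. This differs from $\ev{\bS(\theta_x)\cdot\bg_x}_c$ by at most $CLd_x^2$. To see this, expand $\bS(\theta_x)$ as a sum over sites $a$, and use \eqref{eq:bb} for $a\notin\{x,x+1\}$ and Lemma \ref{lem:local}(b) for the other two sites. These differences add up to at most $C\kappa^2$.

Finally, $\sum_x\theta_x(a)\bg_x=\bS_a/s_a-(2/N)\bS_{[1,L]}$. Thus
$$
\sum_x\bS(\theta_x)\cdot\bg_x=\sum_a(s_a+1)-\frac2N\,\bS_{[1,L]}\cdot\bS_{[1,L]},
$$
and \eqref{eq:casimir} gives $\sum_x\ev{\bS(\theta_x)\cdot\bg_x}_c=2V$.
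\end{proof}

\subsection{The norm of the trial states}

\begin{prop}\label{prop:norm}
$\displaystyle\sum_\alpha\|\bG_\alpha\psi\|^2\le\big(1+CL^{-1/4}\big)\frac{2V}{\E_1}$.
\end{prop}

\begin{proof}
For real functions, let $F(f,g)=\ev{\bS(f)\cdot\bS(g)}_c$. This is a symmetric bilinear form, and by \eqref{eq:weight},
\begin{equation}\label{eq:F}
|F(f,g)|\le C\kappa^2\|f\|_1\|g\|_1 .
\end{equation}

\emph{Step 1: reduction to $F$.} Fix $\alpha$, and write $\bA=\bS(u_\alpha)$, $\bB=\bB_\alpha(u_\alpha)$ and $\bm=\bS(\rho_\alpha)$. By \eqref{eq:omega}, \eqref{eq:basic} and \eqref{eq:F},
$$
\|\bA\psi\|^2=\|\bA\Omega\|^2+F(u_\alpha,u_\alpha)\le CLk .
$$
We have $\bm\cdot\bm\le1+C/\ell$ and $\|[m^\mu,m^\nu]\|\le C/\ell$. So for every triple $\Phi$ of vectors,
$$
\|\bm\times\Phi\|^2\le\sum_\nu\ev{\Phi^\nu,(\bm\cdot\bm)\Phi^\nu}-\Big\|\sum_\mu m^\mu\Phi^\mu\Big\|^2+\frac C\ell\|\Phi\|^2\le\Big(1+\frac C\ell\Big)\|\Phi\|^2 .
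$$
The operator $\bm\times\bA-\bB=i\,\bS(\rho_\alpha u_\alpha)$ has norm at most $C$. It follows that
$$
\|\bB\psi\|^2\le\|\bA\psi\|^2+CL^{1/2}k .
$$
Now $\|(\bA-i\bB)\psi\|^2=\|\bA\psi\|^2+\|\bB\psi\|^2-i\ev{[\bA,\bB]}$. The same identity for $\Omega$, together with \eqref{eq:kill}, gives $i\ev{[\bA,\bB]}_0=2\|\bA\Omega\|^2$. The commutator has weight at most $CL$, so $|\ev{[\bA,\bB]}_c|\le Ck$. Therefore
$$
\|(\bA-i\bB)\psi\|^2\le2F(u_\alpha,u_\alpha)+CL^{1/2}k .
$$
The right side is at most $CLk$. Since $\|v_\alpha\|_1\le C$, the operator $\bG_\alpha$ differs from $\bA-i\bB$ by an operator of norm at most $C$. Hence
\begin{equation}\label{eq:step1}
\|\bG_\alpha\psi\|^2\le2F(u_\alpha,u_\alpha)+CL^{1/2}k .
\end{equation}

\emph{Step 2: a trace inequality.} The form $F$ need not be non-negative, so we first average over blocks. Partition $[1,L]$ into intervals $I$ with lengths between $\ell$ and $2\ell$. Let $\Theta$ be the orthogonal projection onto the functions that are constant on each interval. By \eqref{eq:f}, $\|u_\alpha-\Theta u_\alpha\|_1\le C\ell$. So \eqref{eq:F} gives
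\begin{equation}\label{eq:block}
F(u_\alpha,u_\alpha)\le F(\Theta u_\alpha,\Theta u_\alpha)+C\ell k .
\end{equation}

Let $\mathcal V$ be the space of real functions of mean zero in the range of $\Theta$. Its dimension is at most $L/\ell$. For $g\in\mathcal V$ we use the identity
$$
\bS(g)\cdot\bS(g)=S^-(g)S^+(g)+S^3(g)^2+S^3(g^2).
$$
The first two terms are non-negative and annihilate $\Omega$. Since $\sum_x\ev{s_x-S^3_x}=k$, we get
$$
F(g,g)\ge-k\max_xg(x)^2\ge-\frac k\ell\|g\|^2 .
$$
So $F'=F+(k/\ell)(\cdot,\cdot)$ is non-negative on $\mathcal V$. For $g\in\mathcal V$, \eqref{eq:complete} gives
$$
\sum_\alpha(\Theta u_\alpha,g)^2=\sum_\alpha(u_\alpha,g)^2\le\sum_\alpha|(f_\alpha,g)|^2\le\|g\|^2/\E_1 .
$$
Diagonalizing $F'$ in an orthonormal basis of $\mathcal V$, we conclude that
$$
\sum_\alpha F(\Theta u_\alpha,\Theta u_\alpha)\le\frac{\Tr_{\mathcal V}F'}{\E_1}\le\frac{\Tr_{\mathcal V}F+kL/\ell^2}{\E_1}.
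$$
For each interval, $F(1_I,1_I)\le0$, because $\Omega$ maximizes $\bS_I\cdot\bS_I$. By \eqref{eq:casimir},
$$
\Tr_{\mathcal V}F=\sum_I\frac{F(1_I,1_I)}{\|1_I\|^2}-\frac{F(1,1)}N\le V .
$$
Combining this with \eqref{eq:step1} and \eqref{eq:block}, we find
$$
\sum_\alpha\|\bG_\alpha\psi\|^2\le\frac{2V+CL^{-1/2}k}{\E_1}+CL^{7/4}k .
$$
The proposition follows, since $V\ge k/2$ and $\E_1\le C/L^2$.
\end{proof}

\section{Sufficient Conditions for FOEL in Long Chains}\label{sec:sufficient}

\subsection{Comparing Energy Levels}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $1\le k\le N/2$, and let $\psi$ be as in Section \ref{sec:trial}. A vector operator changes the total spin by at most one. So if $\mu=\min(\E_{k-1},\E_k,\E_{k+1})$, then
$$
\sum_\alpha\D(\bG_\alpha,\bG_\alpha)\ge-(\E_k-\mu)\sum_\alpha\|\bG_\alpha\psi\|^2 .
$$
By Proposition \ref{prop:energy} the left side is at most $-2V(1-CL^{-1/4})$. By Proposition \ref{prop:norm}, and for $L\ge L_0$, we obtain
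$$
\E_k-\mu\ge\big(1-CL^{-1/4}\big)\E_1>0 .
$$
In particular the minimum $\mu$ is not attained at $\E_k$. For $k=\lfloor N/2\rfloor$ we have $\E_{k+1}=+\infty$, so $\mu=\E_{k-1}$. For smaller $k$ we have $\E_{k+1}>\E_k$ by downward induction, and again $\mu=\E_{k-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:all}]
Subtract constants so that every term annihilates $\Omega$. We have $s_xs_{x+1}-\bS_x\cdot\bS_{x+1}\ge P_x$. By Lemma \ref{lem:local}(a) and (b), the perturbation is bounded below by $-C\delta\sum_xP_x$. So for small $\delta$, \eqref{eq:hyp} holds with $\gamma=1/2$. Theorem \ref{thm:main} then covers all $L\ge L_0$, with $L_0$ independent of $\delta$.

For $L<L_0$ we use \cite[Theorem 1]{NS05}, which states that a nearest neighbor Heisenberg chain with arbitrary spins and strictly positive couplings $J_x$ has strict FOEL. The unperturbed chains with $L<L_0$ form a compact family, so their level spacings have a positive lower bound. The perturbation moves each level by at most $L_0\delta$. Hence the order is preserved when $\delta$ is small enough.
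\end{proof}

\subsection{On the Maximal Region with FOEL}

\begin{proof}[Proof of Theorem \ref{thm:region}]
FOEL implies that $H_L\ge\E_0=0$, so $\mathcal O\subseteq\mathcal F$. If $h\in\operatorname{int}\mathcal F$, then $h-\gamma(P_1+\dots+P_R)\in\mathcal F$ for some $\gamma>0$. Thus $H_L\ge\gamma\sum_xP_x$ for all large $L$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spin1}]
In the notation of \eqref{eq:nn}, $e(1)=-2J_1$ and $e(2)=3(J_2-J_1)$. If both are positive, Corollary \ref{cor:nn} applies. If $e(1)<0$, then $\E_1<0$, and FOEL fails.

Suppose that $e(1)\ge0$ and $e(2)\le0$. The projections $\Pi_x^{(1)}$ annihilate the symmetric tensors in $(\C^3)^{\otimes L}$, and the total spins of these tensors are $L,L-2,\dots$. If $e(2)<0$, the symmetric tensor with $S^3_x=0$ for all $x$ has negative energy. If $e(2)=0$, then $e(1)>0$, and $\E_2=0<\E_1$. In both cases FOEL fails.

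There remains the case $e(1)=0<e(2)$. Then $H_L\ge0$, so it suffices to show that $\E_k=0$ for $k\le L-1$. Let $\Xi=\prod_{x\le k}S^-(1_{[1,x]})\Omega$. The factors commute, and at most one of them fails to commute with the Casimir operator of a given pair $\{x,x+1\}$. That factor lowers the spin of the pair by at most one. So $\Pi_x^{(2)}\Xi=0$ for all $x$, and $H_L\Xi=0$.

To see that $\Xi$ has a component of spin $L-k$, identify states with polynomials of degree at most $2$ in each of the variables $\zeta_1,\dots,\zeta_L$, with $\Omega=1$ and $S^+_x=\partial/\partial\zeta_x$. The polynomial $w=\prod_{x\le k}(\zeta_x-\zeta_{x+1})$ is a highest weight vector of spin $L-k$, and
$$
\ev{\Xi,w}=\Big\langle\Omega,\prod_{x\le k}S^+(1_{[1,x]})\,w\Big\rangle=1 .
$$
That component of $\Xi$ is also annihilated by $H_L$, so $\E_k=0$.
\end{proof}

\subsection{The Case $q\ne1$}
For $q>0$ the definitions of $\Pi_x^{(j)}$ and $\E_k$ extend to $\U$-invariant chains, as in \cite{NNS}. When $q\neq1$, spin waves need not have small energy, and Corollary \ref{cor:nn} has no analogue.

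\begin{prop}\label{prop:q}
For every $q>0$ with $q\ne1$, there are $n\ge2$ and $\delta\in(0,1)$ such that the $\U$-invariant chain with spins $n/2$ and Hamiltonian
$$
H=\sum_{x=1}^{L-1}\Big(\Pi_x^{(1)}+\delta\sum_{j\ge2}\Pi_x^{(j)}\Big)
$$
violates FOEL for every $L\ge2$.
\end{prop}

\begin{proof}
Reflecting the chain exchanges $q$ and $q^{-1}$, so we may assume that $q<1$. Let $|0\rangle,\dots,|n\rangle$ be the orthonormal weight basis of one site, with $|0\rangle$ of highest weight. We use two standard $q$-Clebsch--Gordan formulas. Up to normalization, and up to a reflection that depends on the coproduct, the highest weight vectors of a pair with $j=1$ and $j=n$ are
$$
|0,1\rangle-q^n|1,0\rangle\qquad\text{and}\qquad\sum_{a=0}^n(-q)^a|a,n-a\rangle .
$$

On the states with one overturned spin, $H$ is a sum of rank one projections. The corresponding unit vectors have overlaps of modulus $1/(q^n+q^{-n})$ for adjacent bonds and are otherwise orthogonal. The nonzero eigenvalues of $H$ on these states are those of the Gram matrix, so $\E_1\ge1-2q^n$.

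Now put the last two sites in the singlet and all other sites in the state $|0\rangle$. This is a highest weight vector with $k=n$. The last bond contributes $\delta$ to its energy. Site $L-1$ is in the state $|0\rangle$ with probability at least $1-q^2$, so the preceding bond, if there is one, contributes at most $q^2$. All other bonds contribute zero. Hence $\E_n\le\delta+q^2$, which is less than $\E_1$ for large $n$ and small $\delta$.
\end{proof}

The interactions in Proposition \ref{prop:q} already violate FOEL on two sites, as do the short chain counterexamples in Sections \ref{sec:statement} and \ref{sec:prob}. It remains open, even for $q=1$, whether the conditions $0\le e_x(1)\le e_x(2)\le\cdots$ imply FOEL for chains of every length.

\end{document}
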